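\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage,titlesec,hhline}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Par}[subsection]{}

\newcommand{\V}{\mathscr{V}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\Ab}{\textnormal{Ab}}
\newcommand{\Pos}{\textnormal{Pos}}
\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\sSet}{\textnormal{sSet}}
\newcommand{\RMod}{R\textnormal{-Mod}}
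\newcommand{\Id}{\textnormal{Id}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\kt}{\widetilde{\kappa}}

\begin{document}

\title{\large\textbf{When are commutants of enriched monads absolute?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A morphism of $\J$-ary monads on a closed category $\V$ has both a \textit{$\J$-ary commutant} and an \textit{absolute commutant}, and Lucyshyn-Wright proved that they coincide for finitary monads on $\Set$. We find necessary and sufficient conditions for this coincidence. For $\lambda$-ary monads on any locally $\lambda$-presentable closed category, it holds exactly when every object satisfies a Mittag-Leffler condition. This is so in Boolean toposes, but for no $\lambda$ in posets, categories or simplicial sets. For modules over a commutative ring $R$ and any small eleutheric system of arities, it holds exactly when $R$ is an artinian principal ideal ring and every cyclic module is a summand of a finite sum of arities. For a Grothendieck topos with finite cardinal arities, it holds exactly when the internal logic satisfies the constant domain principle. We also bound the rank of the absolute commutant independently of the monads involved.
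\end{abstract}

\section{Introduction}

Given a subring $T$ of a ring $U$ and an abelian group $X$, we can form the centralizer of $T$ either before or after tensoring with $X$. The first procedure yields $C_U(T)\otimes X$. The second yields the group of all $\omega\in U\otimes X$ such that $t\omega=\omega t$ for every $t\in T$. There is a canonical map from the former to the latter, and we can ask whether it is invertible.

These are instances of two constructions introduced by Lucyshyn-Wright \cite{Lu:Cmt}, who extended Wraith's commutants of algebraic theories \cite{Wra} to the enriched setting. Let $\J\hookrightarrow\V$ be an eleutheric system of arities in a symmetric monoidal closed category, and let $\alpha:T\rightarrow U$ be a morphism of $\J$-ary monads. The \textit{absolute commutant} $T^\perp$ is the submonad of $U$ formed by all the operations that commute with $T$. The \textit{$\J$-ary commutant} $T^\perp_j$ is the monad generated by those of them whose arities lie in $\J$. There is a comparison morphism $\varphi:T^\perp_j\rightarrow T^\perp$, and we say that \textit{$\J$-ary commutants are absolute} if $\varphi$ is invertible for every $\alpha$.

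It is proved in \cite[10.13]{Lu:Cmt} that finitary commutants are absolute when $\V=\Set$. For other bases and arities, \cite[10.12]{Lu:Cmt} gives reasons to doubt the corresponding statement but leaves it undecided. Commutants have since been applied to distribution monads \cite{Lu:FDistn} and to duality \cite{Lu:Dual}. Centralizers and centres of monads are also constructed in \cite{GaLF,CLZ}. To our knowledge, however, \cite[10.13]{Lu:Cmt} has remained the only theorem that identifies the two commutants for a proper system of arities.

In this paper we determine the range of validity of that theorem. The results are collected in the following table, where $\V_\lambda$ consists of the $\lambda$-presentable objects.
\begin{center}
\begin{tabular}{|p{25ex}|p{12ex}|p{42ex}|}
\hline
Base $\V$ & Arities $\J$ & $\J$-ary commutants are absolute\\ \hhline{|=|=|=|}
locally $\lambda$-presentable as a closed category & $\V_\lambda$ & iff every object is $\lambda$-Mittag-Leffler (\ref{thm:main})\\ \hline
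\quad Boolean toposes & $\V_\lambda$ & always (\ref{thm:boolean})\\ \hline
\quad $\Pos$, $\Cat$, $\sSet$ & $\V_\lambda$ & never (\ref{exa:pos})\\ \hline
additive, locally presentable & any small eleutheric & iff $\J$-ary functors are closed under parametrized kernels (\ref{thm:additive})\\ \hline
\quad $\RMod$ & any small eleutheric & iff $R$ is an artinian principal ideal ring and each cyclic module is a summand of a finite sum of arities (\ref{thm:modules})\\ \hline
Grothendieck toposes & finite\newline cardinals & iff the constant domain principle holds (\ref{thm:topos})\\ \hline
\quad presheaves on $\C$ & finite\newline cardinals & iff every morphism of $\C$ is a split mono followed by a split epi (\ref{exa:presheaves})\\ \hline
\end{tabular}
\end{center}

The first line is our main theorem. It places no condition on $\V$ beyond the one needed to speak of $\lambda$-ary monads, and it holds object by object: the component $\varphi_X$ is invertible for all $\alpha$ if and only if $X$ is $\lambda$-Mittag-Leffler. For modules and $\lambda=\aleph_0$ these objects are precisely the Mittag-Leffler modules of Raynaud and Gruson \cite{RG} (\ref{exa:ml}). The condition is an enriched relative of the \textit{strictness} used in \cite{AMSW} to recognize finitary functors. When it fails, the absolute commutant still has a rank that is bounded in terms of $\V_\lambda$ alone (\ref{thm:rank}). For example, absolute commutants of finitary monads on $\Ab$, $\Pos$, $\Cat$ and $\sSet$ are always $\aleph_1$-ary, though not always finitary.

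The fifth line shows that enlarging the arities need not help. Over $\Ab$, for \textit{every} small eleutheric $\J$, some $\J$-ary monad has a centre that is not $\J$-ary. The proof employs modules built on well-founded trees, after the pattern of Walker's groups \cite{Wal}, and the classical encodings of an endomorphism by a Kronecker module and by four subspaces. Artinian principal ideal rings also form the dividing line in the theorem of Laskowski and Ulrich on the Borel complexity of modules over countable commutative rings \cite{LU}, whose proof uses related reductions. As our rings may be uncountable and our functors must be $\J$-ary, we give a separate argument. One step in it uses the multiple gaps of Avil\'es and Todorcevic \cite{AT}.

The last two lines concern the theories of Borceux and Day \cite{BD}. They show in particular that the theorem for $\Set$ does extend to simplicial algebraic theories, although it fails for finitary monads on $\sSet$ in general. We do not obtain one criterion covering all pairs $(\V,\J)$. Over non-additive bases we treat only the two families of arities in the table, and $\V$ is locally presentable throughout.

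\section{Background on operations and commutants}

\begin{Par}[\textbf{Arities}]\label{par:arities}
Let $\V$ be a locally presentable symmetric monoidal closed category, with unit $I$, terminal object $1$ and internal hom $[X,Y]$. Endofunctors of $\V$, their transformations and monads are always $\V$-enriched. A \textbf{system of arities} is a full sub-$\V$-category $j:\J\hookrightarrow\V$ that contains $I$ and is closed under $\otimes$. We assume that $\J$ is essentially small and \textbf{eleutheric}, i.e.\ that the functors $[J,-]$ with $J\in\J$ preserve left Kan extensions along $j$ \cite[\S 7]{Lu:Enr}. For an endofunctor $F$ put
$$F_j=\Lan_j(Fj)=\int^{J\in\J}[J,-]\otimes FJ .$$
Then $F$ is \textbf{$\J$-ary} if the counit $F_j\rightarrow F$ is invertible \cite[\S 11]{Lu:Enr}. The $\J$-ary functors include $\Id$, $A\otimes-$ for $A\in\V$, and $[J,-]$ for $J\in\J$. They are closed under composition, small colimits and retracts, and they are coreflective among all endofunctors. Hence for any monad $W$ we obtain a $\J$-ary monad $W_j$ that agrees with $W$ on $\J$, and every morphism from a $\J$-ary monad to $W$ factors through the monad morphism $W_j\rightarrow W$.
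\end{Par}

\begin{Par}[\textbf{Operations}]\label{par:ops}
A \textbf{$(P,X)$-operation} on an object $B$ is a morphism $a:P\otimes[X,B]\rightarrow B$. For $h:X\rightarrow X'$ we write $h_*a=a\cdot(P\otimes[h,B])$. Given $(P,X)$-operations $a$ on $B$ and $c$ on $C$, a morphism $f:B\rightarrow C$ \textbf{preserves} them if $f\cdot a=c\cdot(P\otimes[X,f])$.

A $(P,X)$-operation on $B$ is the same as a morphism $P\rightarrow D_BX$, where $D_B=[[-,B],B]$ is the double dualization monad, and an algebra structure on $B$ for a monad $U$ is the same as a monad morphism $U\rightarrow D_B$ \cite{Kock}. So each $u:P\rightarrow UX$ induces an operation $u^B$ on every $U$-algebra $B$, and $u$ can be recovered from its operation on the free algebra $UX$. We write $h_*u=Uh\cdot u$, so that $(h_*u)^B=h_*(u^B)$.
\end{Par}

\begin{Par}[\textbf{Commutation}]\label{par:cmt}
The strength and multiplication of $U$ yield Kock's two natural transformations $\kappa,\kt:UX\otimes UY\rightarrow U(X\otimes Y)$. We say that $u:P\rightarrow UX$ \textbf{commutes with} $t:Q\rightarrow UY$ if $\kappa\cdot(u\otimes t)=\kt\cdot(u\otimes t)$. In that case every $h_*u$ also commutes with $t$.

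For a $U$-algebra $B$, let $t^\sharp:[Y,B]\rightarrow[Q,B]$ be the transpose of $t^B$, and regard its domain and codomain as cotensors of the algebra $B$. The two sides of the equation stating that $t^\sharp$ preserves the operations induced by $u$ are transposes of the operations on $B$ induced by $\kappa\cdot(u\otimes t)$ and $\kt\cdot(u\otimes t)$. Therefore
\begin{equation}\label{eq:sem}
\text{$u$ commutes with $t$}\iff\text{$t^\sharp$ preserves $u$ for every $U$-algebra $B$}
\end{equation}
(cf.\ \cite[\S 6]{Lu:Cmt}). When $U=D_B$, the single algebra $B$ suffices.
\end{Par}

\begin{Par}[\textbf{The two commutants}]\label{par:commutants}
Let $\alpha:T\rightarrow U$ be a morphism of $\J$-ary monads. Both of its commutants exist \cite[10.9]{Lu:Cmt}, and by \cite[\S\S 7, 9, 10]{Lu:Cmt} they can be described as follows. The \textbf{absolute commutant} is the submonad $T^\perp\hookrightarrow U$ such that $u:P\rightarrow UX$ factors through $T^\perp X$ if and only if $u$ commutes with $\alpha_Y$ for all $Y$. Here it suffices to take $Y\in\J$, because the morphisms $[J,Y]\otimes TJ\rightarrow TY$ $(J\in\J)$ are jointly epic and $\kappa,\kt$ are $\V$-natural. The \textbf{$\J$-ary commutant} is $T^\perp_j=(T^\perp)_j$, and $\varphi:T^\perp_j\rightarrow T^\perp$ is the counit. Thus $\varphi$ is invertible if and only if $T^\perp$ is $\J$-ary. The \textbf{centre} of $U$ is the absolute commutant of $1_U$.
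\end{Par}

\begin{Lem}\label{thm:inj}
If $\V$ is cartesian closed, then every monad $U$ sends coproduct injections $i:K\rightarrow K+K'$ to monomorphisms.
\end{Lem}
\begin{proof}
Let $u,v:P\rightarrow UK$ satisfy $i_*u=i_*v$. Define $r:P\times(K+K')\rightarrow UK$ as $\eta\cdot\pi_2$ on $P\times K$ and as $u\cdot\pi_1$ on $P\times K'$. By means of the strength and multiplication, $r$ extends to $r^\dagger:P\times U(K+K')\rightarrow UK$ with $r^\dagger\cdot(P\times Ui)=\pi_2$. Hence $u=r^\dagger\cdot(1_P,i_*u)=r^\dagger\cdot(1_P,i_*v)=v$.
\end{proof}

\section{Mittag-Leffler objects and \texorpdfstring{$\lambda$}{lambda}-ary commutants}

In this section $\lambda$ is a regular cardinal and $\V$ is \textit{locally $\lambda$-presentable as a closed category} (cf.\ \cite{Ke}). This means that $\V$ is locally $\lambda$-presentable and that $\V_\lambda$ contains $I$ and is closed under $\otimes$. We take $\J=\V_\lambda$. The $\J$-ary functors are then those that preserve $\lambda$-filtered colimits, and we call them \textbf{$\lambda$-ary}.

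\begin{Par}
A \textbf{stage} of an object $X$ is a morphism $x:J\rightarrow X$ with $J\in\V_\lambda$. The stages form a $\lambda$-filtered diagram with colimit $X$. A \textbf{refinement} of $x$ is a morphism $k:J\rightarrow K$ in $\V_\lambda$ through which $x$ factors. We shall use two standard facts \cite[Ch.~1]{AR}: $\lambda$-filtered colimits commute with finite limits, and a monomorphism is invertible if every stage of its codomain factors through it.
\end{Par}

\begin{Def}
A morphism $k:J\rightarrow K$ \textbf{$P$-dominates} a morphism $l:J\rightarrow L$ if, for every object $B$ and all $(P,J)$-operations $a,b$ on $B$,
$$l_*a=l_*b\quad\Longrightarrow\quad k_*a=k_*b .$$
An object $X$ is \textbf{$\lambda$-Mittag-Leffler} if, for each $P\in\V_\lambda$, each stage of $X$ has a refinement that $P$-dominates all of its refinements.
\end{Def}

Note that $k$ dominates $l$ whenever $k$ factors through $l$. The definition asks that the equations satisfied by the images in the inverse system of objects $[K,B]$ should stabilize, uniformly in $B$.

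Given a morphism $\alpha:T\rightarrow U$ of $\lambda$-ary monads, a \textbf{test} is a morphism $Q\rightarrow UY$ that factors through $\alpha_Y$, with $Q,Y\in\V_\lambda$. Since the stages of $TY$ are jointly epic, a morphism factors through $T^\perp X$ if and only if it commutes with every test. Also, each $P\rightarrow UX$ with $P\in\V_\lambda$ has the form $x_*v$ for a stage $x:J\rightarrow X$ and some $v:P\rightarrow UJ$.

\begin{Lem}\label{thm:stages}
Let $\alpha$, $x$ and $v$ be as above. Then $\varphi_X$ is a monomorphism, and the following hold.
\begin{enumerate}
\item $x_*v$ factors through $T^\perp_jX$ if and only if there is a refinement $k$ of $x$ such that $k_*v$ commutes with every test.
\item $x_*v$ factors through $T^\perp X$ if and only if for every test $t$ there is a refinement $l$ of $x$ such that $l_*v$ commutes with $t$.
\end{enumerate}
\end{Lem}
\begin{proof}
The morphism $T^\perp_jX\rightarrow UX$ is the colimit, over the stages $K\rightarrow X$, of the monomorphisms $T^\perp K\rightarrow UK$. So it is monic, and 1 follows because $P$ is $\lambda$-presentable. For 2, let $t:Q\rightarrow UY$ be a test. Since $P\otimes Q$ is $\lambda$-presentable and $U(-\otimes Y)$ is $\lambda$-ary, the two morphisms $\kappa\cdot(v\otimes t)$ and $\kt\cdot(v\otimes t)$ are merged by $U(x\otimes Y)$ if and only if they are merged by $U(l\otimes Y)$ for some refinement $l$.
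\end{proof}

\begin{Thm}\label{thm:main}
The following are equivalent for an object $X$ of $\V$:
\begin{enumerate}
\item $\varphi_X:T^\perp_jX\rightarrow T^\perp X$ is invertible for every morphism $T\rightarrow U$ of $\lambda$-ary monads.
\item The same holds whenever $T$ is the monad for actions of an elementary abelian $2$-group.
\item $X$ is $\lambda$-Mittag-Leffler.
\end{enumerate}
Consequently, $\lambda$-ary commutants are absolute if and only if every object of $\V$ is $\lambda$-Mittag-Leffler.
\end{Thm}
\begin{proof}
Clearly 1 implies 2.

Assume 3. Let $x:J\rightarrow X$ be a stage and let $v:P\rightarrow UJ$, with $P\in\V_\lambda$, be such that $x_*v$ factors through $T^\perp X$. Choose a refinement $k$ that $P$-dominates every refinement of $x$. By \ref{thm:stages}, in order to prove 1 it suffices to show that $k_*v$ commutes with each test $t:Q\rightarrow UY$. We know that $l_*v$ commutes with $t$ for some refinement $l$.

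Let $B$ be a $U$-algebra, and put $A=[Y,B]$, $C=[Q,B]$ and $f=t^\sharp:A\rightarrow C$. Define two $(P,J)$-operations on $A\times C$ by
\begin{align*}
a&=\bigl(v^A,\;f\cdot v^A\bigr)\cdot(P\otimes[J,\pi_1]),\\
b&=\bigl(v^A,\;v^C\cdot(P\otimes[J,f])\bigr)\cdot(P\otimes[J,\pi_1]).
\end{align*}
The projection $\pi_1:A\times C\rightarrow A$ has the section $(1_A,f)$. Hence, for any $h:J\rightarrow H$, the equation $h_*a=h_*b$ holds if and only if $f$ preserves $h_*v$. By \eqref{eq:sem} it holds for $h=l$, and so by domination it holds for $h=k$. As $B$ was arbitrary, $k_*v$ commutes with $t$.

Now suppose that 3 fails, for an object $P\in\V_\lambda$ and a stage $x:J\rightarrow X$. Let $(k_i)_{i\in\Gamma}$ be a set of representatives for the refinements of $x$. For each $i$ there are a refinement $l_i$ and $(P,J)$-operations $a_i,b_i$ on an object $B_i$ such that
\begin{equation}\label{eq:fail}
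(l_i)_*a_i=(l_i)_*b_i,\qquad (k_i)_*a_i\neq(k_i)_*b_i .
\end{equation}
Let $W=\prod_{i\in\Gamma}D_{B_i\times B_i}$ and $U=W_j$. As $\V_\lambda$ is closed under $\otimes$, commutation of morphisms into objects $UK$ with $K\in\V_\lambda$ can be tested in $W$, and hence in each factor of $W$. Let $v:P\rightarrow UJ=WJ$ have as its $i$-th component the operation on $B_i\times B_i$ that acts as $a_i$ in the first coordinate and as $b_i$ in the second.

Let $G=\bigoplus_{i\in\Gamma}\ZZ/2$, and let $T=G\cdot(-)$ be the monad for $G$-actions. Let the $i$-th generator of $G$ act by the symmetry on $B_i\times B_i$, and trivially on $B_{i'}\times B_{i'}$ for $i'\neq i$. These actions give a monad morphism $T\rightarrow W$, which factors through some $\alpha:T\rightarrow U$. Write $t_i:I\rightarrow UI$ for the image of the $i$-th generator. We claim that for each $h:J\rightarrow H$ in $\V_\lambda$,
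\begin{equation}\label{eq:swap}
\text{$h_*v$ commutes with $t_i$}\iff h_*a_i=h_*b_i .
\end{equation}
Indeed, the left side says that the symmetry of $B_i\times B_i$ preserves the operation with coordinates $h_*a_i$ and $h_*b_i$. This is clear if the two coordinates are equal. The converse follows on restricting along the diagonal $[H,B_i]\rightarrow[H,B_i\times B_i]$.

By \eqref{eq:fail} and \eqref{eq:swap}, $(l_i)_*v$ commutes with $t_i$, so $x_*v$ commutes with every $t_i$. Endomorphisms that preserve a given operation are closed under composition, so by \eqref{eq:sem} $x_*v$ commutes with $\alpha_I$. It therefore commutes with every $\alpha_Y$, since $TY=TI\otimes Y$. Thus $x_*v$ factors through $T^\perp X$. But for each $i$, $(k_i)_*v$ fails to commute with the test $t_i$. By \ref{thm:stages}, $x_*v$ does not factor through $T^\perp_jX$, and 2 fails.
\end{proof}

The case $\V=\Set$, $\lambda=\aleph_0$ of the following corollary is \cite[10.13]{Lu:Cmt}.

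\begin{Cor}\label{thm:boolean}
If $\V$ is a Boolean Grothendieck topos that is locally $\lambda$-presentable as a cartesian closed category, then $\lambda$-ary commutants are absolute.
\end{Cor}
\begin{proof}
Let $x:J\rightarrow X$ be a stage. Its kernel pair $E$ is a complemented subobject of $J\times J$. So $\V(E,Y)$ is naturally a fibre of $\V(J\times J,Y+1)\rightarrow\V(J\times J,1+1)$, and $E$ is $\lambda$-presentable. Hence the image $K$ of $x$ is $\lambda$-presentable, and $k:J\rightarrow K$ is a refinement. Given another refinement $l$, filteredness provides a morphism of stages $m:K\rightarrow H$ such that $m\cdot k$ factors through $l$. Since $K\rightarrow X$ is monic, $m$ is monic and therefore a coproduct injection. By \ref{thm:inj}, each $D_Bm$ is monic, so $k$ dominates $l$.
\end{proof}

In several familiar categories, domination is just factorization.

\begin{Lem}\label{thm:factor}
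Let $\V$ be $\Pos$, $\Cat$, $\sSet$, or $\RMod$ for a commutative ring $R$. If $k:J\rightarrow K$ $I$-dominates $l:J\rightarrow L$ and there is a morphism $1\rightarrow K$, then $k$ factors through $l$.
\end{Lem}
\begin{proof}
Let $c,c':[J,K]\rightarrow C$ be the cokernel pair of $[l,K]$. In each of these categories, an element $I\rightarrow[J,K]$ on which $c$ and $c'$ agree lies in the image of $[l,K]$. So it suffices to show that $c(k)=c'(k)$. Put $B=K\times C$, choose a constant morphism $e:[J,B]\rightarrow 1\rightarrow K$, and consider the operations $a=(e,c\cdot[J,\pi_1])$ and $b=(e,c'\cdot[J,\pi_1])$ on $B$. Then $l_*a=l_*b$, whence $k_*a=k_*b$. There is a morphism $e':K\rightarrow 1\rightarrow[J,K]\rightarrow C$, and evaluating $k_*a$ and $k_*b$ at $(1_K,e'):K\rightarrow B$ gives $c(k)=c'(k)$.
\end{proof}

\begin{Exa}[\textbf{Mittag-Leffler modules}]\label{exa:ml}
By \ref{thm:factor}, an $R$-module $X$ is $\aleph_0$-Mittag-Leffler if and only if each stage has a refinement that factors through every refinement. This is one of the standard forms of the definition of Raynaud and Gruson \cite{RG}, \cite[Tag 059E]{Stacks}. So Mittag-Leffler modules are exactly the modules at which all finitary commutants agree with the absolute ones.
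\end{Exa}

\begin{Exa}[\textbf{Posets, categories and simplicial sets}]\label{exa:pos}
\textit{If $\V$ is $\Pos$, $\Cat$ or $\sSet$, then there is no $\lambda$ for which $\lambda$-ary commutants are absolute.} For an ordinal $\gamma\leq\lambda$, let $K_\gamma$ be the poset with elements $p_a,p_b,p_c,p_d$ and $a_\xi,b_\xi,c_\xi,d_\xi$ $(\xi<\gamma)$, whose only strict inequalities are
$$a_\xi<p_a,\quad p_b<b_\xi,\quad c_\xi<p_c,\quad p_d<d_\xi,\qquad a_\xi<b_\xi>c_\xi<d_\xi,\qquad a_\eta<d_\xi\ \ (\eta<\xi).$$
We view posets as categories, and as simplicial sets via the nerve; both embeddings are full. Then $K_\gamma$ is $\lambda$-presentable for $\gamma<\lambda$, and $K_\lambda$ is the $\lambda$-filtered union of these objects.

Suppose that the stage $K_0\hookrightarrow K_\lambda$ has a refinement that $I$-dominates all the others. After refining further, we may assume that it is an inclusion $K_0\hookrightarrow K_\gamma$. By \ref{thm:factor} there is then a monotone map $g:K_{\gamma+1}\rightarrow K_\gamma$ that fixes $K_0$. Now $g(a_\xi)\leq p_a$ and $p_b\leq g(b_\xi)$, which together with $g(a_\xi)\leq g(b_\xi)$ force $g(a_\xi)=a_\zeta$ and $g(b_\xi)=b_\zeta$ for some $\zeta=\zeta(\xi)$. In the same way $g(c_\xi)=c_\zeta$ and $g(d_\xi)=d_\zeta$. The inequalities $a_\eta<d_\xi$ now show that $\zeta:\gamma+1\rightarrow\gamma$ is strictly increasing, which is impossible. So $K_\lambda$ is not $\lambda$-Mittag-Leffler.
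\end{Exa}

Even in such cases, the rank of the absolute commutant can be bounded without reference to the size of $T$ or $U$.

\begin{Thm}\label{thm:rank}
Let $\mu\geq\lambda$ be a regular cardinal greater than the number of morphisms in a skeleton of $\V_\lambda$. Then the absolute commutant of every morphism of $\lambda$-ary monads preserves $\mu$-filtered colimits.
\end{Thm}
\begin{proof}
Let $X=\colim_dX_d$ be a $\mu$-filtered colimit. Since $U$ preserves it, $\colim_dT^\perp X_d\rightarrow T^\perp X$ is monic. Consider a stage of $T^\perp X$, written as $x_*v$ with $x:J\rightarrow X$ and $v:P\rightarrow UJ$ as in \ref{thm:stages}. Up to isomorphism $x$ has fewer than $\mu$ refinements, and their domains and codomains are $\mu$-presentable. So $x$ lifts to a morphism $x':J\rightarrow X_d$ that factors through all of them. By \ref{thm:stages}(2), $x'_*v$ commutes with every test and hence factors through $T^\perp X_d$.
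\end{proof}

\section{Commutants over an additive base}

In this section $\V$ is additive and $\J$ is any system of arities as in \ref{par:arities}. Note that enriched endofunctors of $\V$ are additive. Given $\J$-ary functors $F,G$, an object $A$ and a transformation $f:A\otimes F\rightarrow G$, we call the kernel of the transpose $F\rightarrow[A,G-]$ the \textbf{parametrized kernel} of $f$.

\begin{Lem}\label{thm:realize}
Every parametrized kernel is a direct summand of the centre of a $\J$-ary monad.
\end{Lem}
\begin{proof}
Let $E\hookrightarrow F$ be the parametrized kernel of $f:A\otimes F\rightarrow G$, and put
$$U=\Id\oplus(A\otimes-)\oplus F\oplus G .$$
Take the first summand as unit. Define the multiplication to be $f$ on $(A\otimes-)\circ F$, and zero on each other composite of two of the last three summands. Any product of three of those summands vanishes in both bracketings, so $U$ is a $\J$-ary monad.

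The morphism $\kappa-\kt$ vanishes on all summands of $UX\otimes UY$ except possibly $(A\otimes X)\otimes FY$ and $FX\otimes(A\otimes Y)$. These involve different summands of $UY$, so a morphism $P\rightarrow UX$ is central if and only if each of its four components is central. On $FX\otimes(A\otimes Y)$, up to sign and symmetry, $\kappa-\kt$ is the composite of $f_X\otimes Y$ with the strength $GX\otimes Y\rightarrow G(X\otimes Y)$. Considering $Y=I$, we see that $u:P\rightarrow FX$ is central if and only if $f_X\cdot(A\otimes u)=0$. Hence the centre is $\Id\oplus N\oplus E\oplus G$ for some subfunctor $N$ of $A\otimes-$.
\end{proof}

\begin{Thm}\label{thm:additive}
The following are equivalent:
\begin{enumerate}
\item $\J$-ary commutants are absolute.
\item The centre of every $\J$-ary monad is $\J$-ary.
\item Every parametrized kernel is $\J$-ary.
\end{enumerate}
\end{Thm}
\begin{proof}
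Clearly 1 implies 2, and 2 implies 3 by \ref{thm:realize}. Given $\alpha:T\rightarrow U$, let $A=\bigoplus_JTJ$ and $G=\bigoplus_JU(-\otimes J)$, where $J$ ranges over a skeleton of $\J$. By \ref{par:commutants}, $T^\perp$ is the parametrized kernel of the transformation $A\otimes U\rightarrow G$ induced by $\alpha$ and $\kappa-\kt$. So 3 implies 1.
\end{proof}

\begin{Par}\label{par:closure}
The joint kernel of a family of transformations $F\rightarrow G_i$ $(i\in\Gamma)$ between $\J$-ary functors is a parametrized kernel, with $A=\Gamma\cdot I$ and $G=\bigoplus_iG_i$. Suppose that $\V=\RMod$ and that the conditions of \ref{thm:additive} hold. Since $\J$-ary functors are always closed under cokernels, they are then also closed under kernels and images. Moreover, any intersection of a family of $\J$-ary subfunctors $E_i$ of a $\J$-ary functor $F$ is $\J$-ary, being the joint kernel of the maps $F\rightarrow F/E_i$.
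\end{Par}

\begin{Exa}[\textbf{Centres that are not finitary}]
On $\Ab$, the joint kernel of the maps $X\rightarrow X/nX$ $(n\geq1)$ vanishes on finitely generated groups but not on $\mathbb{Q}$. So \ref{thm:realize} yields a ring $\Lambda$ for which the centre of the monad $\Lambda\otimes-$ is not finitary.

More generally, let $R$ be the polynomial ring over $\ZZ$ in $\nu$ variables, with $\nu$ infinite, and let $\fa$ be the ideal generated by the variables. Then $\Hom(R/\fa,-)$ is a summand of the centre of a finitary monad on $\RMod$, and it is not $\mu$-ary for any regular $\mu\leq\nu$. A skeleton of the finitely presentable modules has $\nu$ morphisms, so the bound $\nu^+$ given by \ref{thm:rank} is attained.
\end{Exa}

\section{Commutants over a commutative ring}

Let $R$ be a commutative ring, let $\V=\RMod$, and let $\J$ be any system of arities as in \ref{par:arities}. Write $\add\J$ for the class of direct summands of finite direct sums of objects of $\J$. This class is closed under $\otimes$.

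By a \textbf{tree} we mean a nonempty set $\Theta$ of finite sequences that is closed under initial segments. Its root is the empty sequence $\varnothing$, the length of $s\in\Theta$ is written $|s|$, and the \textit{children} of $s$ are its extensions in $\Theta$ of length $|s|+1$. We begin with two lemmas, the first of which is where the smallness of $\J$ matters.

\begin{Lem}\label{thm:tree}
Suppose that $\J$-ary commutants are absolute, and let $\rho_0,\rho_1,\ldots$ be $\J$-ary subfunctors of $\Id\oplus\Id$. Then there is a tree $\Theta$ without infinite branches that has the following property. Let $(e_s)_{s\in\Theta}$ be elements of a module $X$ such that $(e_s,e_{s'})\in\rho_{|s|}X$ whenever $s'$ is a child of $s$. Then there is a sequence $(x_n)$ in $X$ with $x_0=e_\varnothing$ and $(x_n,x_{n+1})\in\rho_nX$ for all $n$.
\end{Lem}
\begin{proof}
Define subfunctors $\psi_n^\gamma$ of $\Id$ by recursion on the ordinal $\gamma$, as follows:
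$$\psi_n^\gamma X=\bigcap_{\beta<\gamma}\bigl\{x\in X\;\big|\;(x,y)\in\rho_nX\text{ for some }y\in\psi_{n+1}^\beta X\bigr\}.$$
They decrease as $\gamma$ increases, and they are $\J$-ary by \ref{par:closure}. A $\J$-ary subfunctor of $\Id$ is determined by its values on $\J$, so there is only a set of these. Hence there is an ordinal $\gamma$ with $\psi_n^\gamma=\psi_n^{\gamma+1}$ for all $n$. Each element of $\psi_n^\gamma X$ is then $\rho_n$-related to an element of $\psi_{n+1}^\gamma X$, so it suffices to arrange that $e_\varnothing\in\psi_0^\gamma X$.

Let $\Theta$ consist of the finite strictly decreasing sequences of ordinals less than $\gamma$. Let $r(s)$ be the last entry of $s$, with $r(\varnothing)=\gamma$. Induction on $r(s)$ shows that $e_s\in\psi_{|s|}^{r(s)}X$.
\end{proof}

Call two subsets of a space \textbf{separated} if neither meets the closure of the other. The last paragraph of the following proof is the standard example of a multiple gap \cite{AT}.

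\begin{Lem}\label{thm:four}
Every infinite compact Hausdorff space $S$ has four pairwise separated subsets whose closures have a common point.
\end{Lem}
\begin{proof}
Embed the discrete space $\NN$ in $S$, and extend the embedding to $f:\beta\NN\rightarrow S$. If some fibre of $f$ contains four distinct ultrafilters, then disjoint members of these ultrafilters are subsets of the required kind.

Otherwise, let $d$ be least such that $f$ is at most $d$-to-one on some infinite closed $Y\subseteq\beta\NN$. Every infinite closed subset of $\beta\NN$ contains a copy of $\beta\NN$ \cite[\S 3.6]{Eng}, so we may assume $Y\cong\beta\NN$. Suppose that $d\geq2$. For disjoint clopen subsets $C_1,\ldots,C_d$ of $Y$, the map $f$ is injective on the closed set $C_1\cap\bigcap_if^{-1}f(C_i)$, so this set is finite by the minimality of $d$. Since $Y$ has $2^{\aleph_0}$ clopen subsets, at most $2^{\aleph_0}$ points of $Y$ lie in $d$-element fibres of $f|_Y$. But $Y\cong\beta(\NN\times\NN)$ has $2^{2^{\aleph_0}}$ disjoint infinite closed subsets, namely the fibres of a projection onto $\beta\NN$. One of them avoids all those points, contradicting the minimality of $d$. So $d=1$, and $S$ contains a copy of $\beta\NN$.

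We may thus assume that $S=\beta\Sigma$, where $\Sigma$ is the set of finite sequences in $\{1,2,3,4\}$. An \textit{$i$-chain} is an infinite set $\{s_0,s_1,\ldots\}\subseteq\Sigma$ in which each $s_{n+1}$ extends the concatenation $s_ni$. Let $S_i$ be the set of nonprincipal ultrafilters that contain an $i$-chain. For $i\neq i'$, an $i$-chain and an $i'$-chain share at most one element. So the $S_i$ are disjoint open subsets of the closed subspace $\beta\Sigma\setminus\Sigma$, and hence are pairwise separated. Suppose that their closures have no common point. By compactness there are sets $c_i\subseteq\Sigma$ with $\bigcap_ic_i=\emptyset$ such that $c_i$ belongs to every member of $S_i$. Then $c_i$ meets every $i$-chain. It follows that each $s\in\Sigma$ has an extension all of whose extensions lie in $c_i$, for otherwise we could build an $i$-chain outside $c_i$. Applying this for $i=1,2,3,4$ in turn produces an element of $\bigcap_ic_i$, a contradiction.
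\end{proof}

\begin{Thm}\label{thm:modules}
The following are equivalent:
\begin{enumerate}
\item $\J$-ary commutants over $\RMod$ are absolute.
\item $R$ is an artinian principal ideal ring, and every cyclic $R$-module lies in $\add\J$.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume 1. For any ideal $\fa$, the functor $\Hom(R/\fa,-)$ is the joint kernel of the multiplications by elements of $\fa$, so it is $\J$-ary by \ref{par:closure}. The identity of $R/\fa$ is therefore a finite sum of maps that factor through objects of $\J$, and so $R/\fa\in\add\J$. We now determine $R$ in three steps.

\medskip
\noindent\textit{Step 1. If $\fm$ is a maximal ideal and $r_0,r_1,\ldots\in\fm$, then some product $r_0\cdots r_n$ vanishes in $R_\fm$.}

Suppose not. Let $Q$ be the colimit of $R_\fm\xrightarrow{r_0}R_\fm\xrightarrow{r_1}\cdots$, and let $q_n\in Q$ be the image of the $n$-th copy of $1$, so that $q_n=r_nq_{n+1}$. Then $q_0\neq0$, and hence $q_0\notin\fm q_0$. Apply \ref{thm:tree} to $\rho_nX=\{(r_ny,y)\mid y\in X\}$, obtaining a tree $\Theta$. Let $X$ be the module with generators $e_s$ $(s\in\Theta)$ and relations $e_s=r_{|s|}e_{s'}$ for each child $s'$ of $s$. We obtain elements $x_n\in X$ with $x_0=e_\varnothing$ and $x_n=r_nx_{n+1}$.

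For $s\in\Theta$ of length $n$, define
$$h_s:X\rightarrow Q/\fm q_n,\qquad h_s(e_t)=\begin{cases}q_{|t|}&\text{if $t$ extends or equals $s$,}\\0&\text{otherwise.}\end{cases}$$
This respects the relations; for the relation linking $s$ to its parent, note that $r_{n-1}q_n\in\fm q_n$. Since $q_n\in\fm q_{n+1}$, evaluation on generators shows that
$$h_s\equiv\textstyle\sum_{s'}h_{s'}\pmod{\fm q_{n+1}},$$
where $s'$ ranges over the children of $s$ and the sum is finite on each element. Suppose that $h_s(x_n)\neq0$. Since $r_n\fm q_{n+1}=\fm q_n$, the element $h_s(x_{n+1})$ is nonzero modulo $\fm q_{n+1}$. Hence $h_{s'}(x_{n+1})\neq0$ for some child $s'$. Starting from $h_\varnothing(x_0)\neq0$, we obtain an infinite branch of $\Theta$, a contradiction.

\medskip
In particular each $\fm R_\fm$ is nil, so every prime of $R$ is maximal and $\Spec R$ is compact Hausdorff. For the next two steps, given a tree $\Theta$ without infinite branches, let $M$ be the free module with basis $(\varepsilon_s)_{s\in\Theta}$. Let $\theta:M\rightarrow M$ send $\varepsilon_{s'}$ to $\varepsilon_s$ when $s'$ is a child of $s$, and send $\varepsilon_\varnothing$ to $0$. For a maximal ideal $\fm$ we have the following:
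\begin{equation}\label{eq:nothread}
\text{no sequence $(w_n)$ in $M/\fm M$ satisfies $w_0=\varepsilon_\varnothing$ and $w_n=\theta w_{n+1}$ for all $n$.}
\end{equation}
Indeed, each node in the support of $w_n$ would have a child in the support of $w_{n+1}$.

\medskip
\noindent\textit{Step 2. For each maximal ideal $\fm$, the vector space $\fm/\fm^2$ has dimension at most $1$.}

Otherwise there is an ideal $\fn$ with $\fm^2\subseteq\fn\subseteq\fm$ such that $\fm/\fn$ has a basis of two elements $a,b$. Apply \ref{thm:tree} with every $\rho_n$ equal to the functor $\rho X=\{(x,y)\mid ax=by\}$, which is $\J$-ary by \ref{par:closure}. For the resulting tree, put
$$X=M/\bigl(\fn M+(a\theta-b)M\bigr).$$
The images $e_s$ of the $\varepsilon_s$ satisfy the hypothesis of \ref{thm:tree}. If $x,y\in M$ represent an element of $\rho X$, then $ax-by\equiv a\theta z-bz$ modulo $\fn M$ for some $z\in M$. Comparing the coefficients of $a$ and $b$ gives $x\equiv\theta z$ and $y\equiv z$ modulo $\fm M$. So the sequence provided by \ref{thm:tree} contradicts \eqref{eq:nothread} in $X/\fm X=M/\fm M$.

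\medskip
\noindent\textit{Step 3. $\Spec R$ is finite.}

Otherwise \ref{thm:four} gives pairwise separated sets $S_1,\ldots,S_4\subseteq\Spec R$ whose closures contain a common point $\fm$. Put
$$\fb_i=\bigcap_{\fp\in S_i}\fp\;\subseteq\fm,\qquad\fa_i=\bigcap_{i'\neq i}\fb_{i'} .$$
By separation, $\fa_i\not\subseteq\fp$ for each $\fp\in S_i$. Hence $\fa_ic\subseteq\fb_i$ implies $c\in\fb_i$, for $c\in R$. Let $A_iX=\{x\in X\mid\fa_ix=0\}$. Apply \ref{thm:tree} with every $\rho_n$ equal to the functor
$$\rho X=\bigl\{(x,y)\in(A_1X)^2\;\big|\;y+z\in A_3X\text{ and }x+z\in A_4X\text{ for some }z\in A_2X\bigr\},$$
which is $\J$-ary by \ref{par:closure}. For the resulting tree, consider $F=M\oplus M$ and its submodules
$$F_1=M\oplus0,\quad F_2=0\oplus M,\quad F_3=\{(w,w)\mid w\in M\},\quad F_4=\{(\theta w,w)\mid w\in M\}.$$
Put $X=F/\sum_i\fa_iF_i$, so that $F_i$ maps into $A_iX$. The images $e_s$ of the elements $(\varepsilon_s,0)$ satisfy the hypothesis of \ref{thm:tree}, as is witnessed by $z=(0,\varepsilon_{s'})$.

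Conversely, if $x\in F$ represents an element of $A_iX$, then $\fa_ix\subseteq F_i+\fb_iF$. Each coordinate $c$ of $x$ in the free module $F/F_i$ therefore satisfies $\fa_ic\subseteq\fb_i$, so $c\in\fb_i\subseteq\fm$. Thus $x\in F_i+\fm F$. Now let $(x,y)\in\rho X$, with witness $z$. In $X/\fm X=F/\fm F$ these elements take the form $x=(w,0)$, $y=(w',0)$ and $z=(0,w'')$, with $w'=w''$ and $w=\theta w''$. So $w=\theta w'$, and once more \ref{thm:tree} contradicts \eqref{eq:nothread}.

\medskip
By Steps 1 and 3, $R$ is the finite product of its localizations, so we may suppose that it is local with maximal ideal $\fm$. By Step 2, $\fm=Rr+\fm^2$ for some $r\in\fm$, so $N=\fm/Rr$ satisfies $N=\fm N$. If $N\neq0$, we could choose $r_0,r_1,\ldots\in\fm$ successively with $r_0\cdots r_nN\neq0$, contrary to Step 1. Hence $\fm=Rr$ with $r$ nilpotent, and the ideals of $R$ are the finitely many powers of $\fm$. This proves 2.

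\medskip
Now assume 2. Write $R$ as a finite product of local rings $R_i$ with residue fields $k_i$. By K\"othe's theorem \cite{Koe}, each module $X$ is a direct sum of cyclic modules over the $R_i$. Fix such a decomposition. We claim that every map $J\rightarrow X$ with $J\in\J$ lands in a partial sum that belongs to $\add\J$.

Let $\nu_i$ be the dimension of $k_i\otimes J$. The maximal ideal of $R_i$ is nilpotent, so $R_i\otimes J$ is generated by $\nu_i$ elements. Put $Y=R_i^{(\nu_i)}$. Since $k_i\otimes J\in\add\J$, the functor $H=\Hom(k_i\otimes J,k_i\otimes-)$ is $\J$-ary. An isomorphism $k_i\otimes J\rightarrow k_i\otimes Y$, viewed as an element of $HY$, therefore lies in the image of $Hy$ for some $y:K\rightarrow Y$ with $K\in\add\J$. Then $k_i\otimes y$ is surjective, so $y$ is surjective by nilpotence. As $Y$ is projective, $Y\in\add\J$. Tensoring $Y$ with the finitely many cyclic $R_i$-modules shows that $\add\J$ contains every direct sum of at most $\nu_i$ such modules, and it also contains all finite sums of them. The claim follows.

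The partial sums $K\in\add\J$ form a directed family, and by the claim each $\Hom(J,-)$ preserves their union $X$. Hence every $\J$-ary functor does so. Let $\alpha:T\rightarrow U$ be a morphism of $\J$-ary monads. Any $u\in T^\perp X$ is the image of some $v\in UK$, and applying a retraction $X\rightarrow K$ shows that $v\in T^\perp K$. So $T^\perp$ also preserves this union. By additivity $\varphi$ is invertible at objects of $\add\J$, and therefore it is invertible at $X$.
\end{proof}

\begin{Cor}
For any regular cardinal $\lambda$, the $\lambda$-ary commutants over $\RMod$ are absolute if and only if $R$ is an artinian principal ideal ring. If $R$ is not such a ring, then for every small eleutheric system of arities $\J$ there is a $\J$-ary monad whose centre is not $\J$-ary.
\end{Cor}
\begin{proof}
Cyclic modules over a noetherian ring are finitely presentable, so this follows from \ref{thm:modules} and \ref{thm:additive}.
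\end{proof}

\section{Commutants for finite cardinal arities in a topos}

Let $\V$ be a Grothendieck topos, and let $\J$ consist of the finite copowers of $1$, which we identify with finite cardinals. This system of arities is eleutheric \cite[7.5]{Lu:Enr}. We reason in the internal logic of $\V$, allowing disjunctions indexed by sets.

\begin{Par}\label{par:internal}
As $\J$ is the free $\V$-category on the category of finite cardinals, a $\J$-ary functor has the form $FX=\int^nX^n\times Fn$. Write $x_*u$ for the element determined by $x\in X^n$ and $u\in Fn$. The following statements hold internally.
\begin{enumerate}
\item[(a)] Every element of $FX$ has the form $x_*u$.
\item[(b)] If $x_*u=y_*v$ with $x\in X^n$ and $y\in X^m$, then there are maps of finite cardinals $h:n\rightarrow k$, $h':m\rightarrow k$ and an element $w\in X^k$ with $wh=x$, $wh'=y$ and $h_*u=h'_*v$. When $n=m$ and $x=y$, we can take $h=h'$.
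\end{enumerate}
Moreover, $\Lan_j$ preserves monomorphisms, so $\varphi$ is always monic. Indeed, in presheaves on a site the coend is computed objectwise as a filtered colimit of sets, and the associated sheaf functor preserves colimits and finite limits.
\end{Par}

\begin{Def}
We say that $\V$ satisfies the \textbf{constant domain principle} if, for all objects $Z,A$ and all subobjects $S\subseteq Z\times A$ and $q\subseteq Z$, the following sequent is valid:
$$\forall a\in A\;\bigl(S(z,a)\vee q(z)\bigr)\quad\vdash\quad\bigl(\forall a\in A\;S(z,a)\bigr)\vee q(z).$$
\end{Def}

This is a familiar axiom of intermediate predicate logic, also known as the dual Frobenius law. For its meaning in toposes see \cite{Mar}.

\begin{Thm}\label{thm:topos}
Commutants for finite cardinal arities in $\V$ are absolute if and only if $\V$ satisfies the constant domain principle.
\end{Thm}
\begin{proof}
Assume the principle, and let $\alpha:T\rightarrow U$ be a morphism of $\J$-ary monads. We must show that $\varphi_X$ is epic. Put $A=\coprod_mTm$, and let $x_*u\in T^\perp X$, where $x\in X^n$ and $u\in Un$. For each of the finitely many equivalence relations $E$ on $n$, let $\pi_E:n\rightarrow n/E$ be the quotient map. Let $q_E$ be the statement that $x$ is constant on the classes of $E$, and let $S_E(a)$ be the statement that $(\pi_E)_*u$ commutes with $\alpha(a)$.

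Let $a\in Tm$. Since $x_*u$ commutes with $\alpha(a)$, we can apply \ref{par:internal}(b) to the $\J$-ary functor $U(-\times m)$. This gives a map $h:n\rightarrow k$, through which $x$ factors, such that $h_*u$ commutes with $\alpha(a)$. Write $h=i\cdot\pi_E$ with $i$ injective. By \ref{thm:inj}, $U(i\times m)$ is monic, so $S_E(a)$ holds. We have shown that
\begin{equation}\label{eq:pointwise}
\forall a\in A\;\;\bigvee_E\bigl(q_E\wedge S_E(a)\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:uniform}
\bigvee_E\bigl(q_E\wedge\forall a\in A\;S_E(a)\bigr).
\end{equation}
Let us prove by downward induction on $E$ that $q_E$ implies \eqref{eq:uniform}. The claim then follows by taking $E$ to be equality. Assume $q_E$. If $q_{E'}\wedge S_{E'}(a)$ holds, then the same holds with the join $E\vee E'$ in place of $E'$. So \eqref{eq:pointwise} yields
$$\forall a\in A\;\Bigl(S_E(a)\vee\bigvee_{E'\supsetneq E}q_{E'}\Bigr).$$
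By the constant domain principle, either $\forall a\;S_E(a)$ holds or $q_{E'}$ holds for some $E'\supsetneq E$. In the first case we are done, and in the second the inductive hypothesis applies.

For $E$ as in \eqref{eq:uniform}, we have $x=x'\pi_E$ for some $x'\in X^{n/E}$, and $(\pi_E)_*u\in T^\perp(n/E)$. So $x_*u=x'_*(\pi_E)_*u$ lies in the image of $\varphi_X$.

Conversely, assume that commutants are absolute, and let $S\subseteq Z\times A$ and $q\subseteq Z$ be given. Writing $\ZZ[-]$ for free abelian groups in $\V$, consider the internal ring
$$\Lambda=\ZZ\;\oplus\;\ZZ[A]\;\oplus\;\ZZ[Z]\;\oplus\;\ZZ[Z\times A]/\ZZ[S].$$
Its unit is $1\in\ZZ$, the product $za$ of $z\in Z$ and $a\in A$ is the class of $(z,a)$, and all other products of generators of the last three summands are zero. In particular $az=0$. Also $za=0$ if and only if $S(z,a)$, as one checks for presheaves and then sheafifies. Let $U$ be the free left $\Lambda$-module monad, and let $T=A^*\times-$, where $A^*$ is the free monoid on $A$. These monads are $\J$-ary, and the map $A\rightarrow\Lambda$ induces a morphism $T\rightarrow U$. An element $\sum c_ix_i$ of $UX$ lies in $T^\perp X$ if and only if $\sum(c_ia-ac_i)x_i=0$ for all $a\in A$.

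Let $x_0,x_1:Z\rightarrow X$ be the cokernel pair of $q\hookrightarrow Z$, so that $x_0(z)=x_1(z)$ if and only if $q(z)$. Suppose that $z$ satisfies $\forall a\,(S(z,a)\vee q(z))$. Put $x=(x_0(z),x_1(z))\in X^2$ and $u=(z,-z)\in\Lambda^2=U2$. For each $a$ we have $(za)x_0(z)-(za)x_1(z)=0$, so $x_*u\in T^\perp X$. Since $\varphi_X$ is epic, $x_*u=y_*v$ for some $y\in X^m$ and $v\in T^\perp m$. By \ref{par:internal}(b) there is a map $h:2\rightarrow k$, through which $x$ factors, such that $h_*u\in T^\perp k$. If $h(0)=h(1)$, then $q(z)$ holds. If $h(0)\neq h(1)$, then $z$ is one of the coordinates of $h_*u\in\Lambda^k$. So $za=0$ for all $a$, i.e.\ $\forall a\;S(z,a)$ holds.
\end{proof}

\begin{Exa}[\textbf{Boolean and localic toposes}]
Every Boolean topos satisfies the principle. Conversely, taking $Z=1$, $S=0$ and $A=q$ shows that the principle forces every subterminal object $q$ to be complemented. So for sheaves on a locale, commutants for finite cardinal arities are absolute if and only if the frame of opens is a Boolean algebra.
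\end{Exa}

\begin{Exa}[\textbf{Presheaf toposes}]\label{exa:presheaves}
\textit{For presheaves on a small category $\C$, commutants for finite cardinal arities are absolute if and only if every morphism of $\C$ factors as a split monomorphism followed by a split epimorphism.}

Suppose that such factorizations exist. Let $z\in Z(c)$ force $\forall a\,(S(z,a)\vee q(z))$, with $z\notin q(c)$. Given $f:d\rightarrow c$ and $a\in A(d)$, write $f=s\cdot i$, where $s$ is split epic and $r\cdot i=1_d$. Then $zs\notin q$, so $(zs,ar)\in S$. Restricting along $i$ gives $(zf,a)\in S$, as required.

Conversely, assume the principle and let $f:d\rightarrow c$. Take $Z=\C(-,c)$ and $A=\C(-,d)$. Let $q$ consist of the morphisms that are not split epic, and let $S$ be generated by the pairs $(s,r)$ with $s$ split epic. The premise of the principle holds everywhere, while $1_c\notin q$. Hence $(f,1_d)\in S$, which means that $f=s\cdot i$ and $r\cdot i=1_d$ for some $i,r$ and some split epimorphism $s$.
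\end{Exa}

\begin{Exa}[\textbf{Simplicial algebraic theories}]
The graph of a monotone map $[m]\rightarrow[n]$ extends to a maximal chain in $[m]\times[n]$, and both projections of this chain are split epimorphisms in the simplex category. This gives a factorization as in \ref{exa:presheaves}. Hence, for a morphism of simplicial algebraic theories, the commutant theory presents the absolute commutant of the associated monads on $\sSet$. By \ref{exa:pos}, this ceases to be true once all finite simplicial sets are admitted as arities.
\end{Exa}

\end{document}
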